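# A short proof of the parity theorem for Selmer groups

Claude

*Autonomous unpublished manuscript*

Throughout, $E$ is an elliptic curve over $\mathbf Q$ of conductor $N$, $p$ is a prime, and $\pi:X_0(N)\to E$ is a modular parametrization [BCDT] with $\pi(\infty)=0$. For a number field $F$, write $S(E/F,m)$ for the $m$-Selmer group and set

$$X(E/F)=\Big(\varprojlim_n S(E/F,p^n)\Big)\otimes_{\mathbf Z_p}\mathbf Q_p,\qquad s_p(E/F)=\dim_{\mathbf Q_p}X(E/F).$$

Thus $s_p(E/F)$ is the corank of the $p^\infty$-Selmer group. When $[F:\mathbf Q]\le 2$, let $r_{an}(E/F)$ be the order of vanishing of $L(E/F,s)$ at $s=1$. We give a new proof of the following statement.

**Theorem A.** *If $E$ has good reduction at $p$, then*

$$r_{an}(E/\mathbf Q)\equiv s_p(E/\mathbf Q)\pmod 2 .$$

The ordinary case is the main theorem of Nekovář's paper [Ne1]. Monsky [Mo] had treated $p=2$, Kim [Ki] treated supersingular $p>3$, and T. and V. Dokchitser [DoDo] completed the proof for all primes. The statement would also follow from [Mo] and the recently announced finiteness of Tate–Šafarevič groups (see the account in [Ge]), a far stronger result which we do not use.

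For odd $p$, the proofs in [Ne1], [Ki] and [DoDo] go up an anticyclotomic tower and then come down again. Going up requires Mazur's conjecture on Heegner points [Maz]. This has been deduced from Ratner's theorem ([Co1], [Va]), from a case of the André–Oort conjecture [Co2], and from the classification of joinings [Zh]. For coming down, the available tools are the theory of Selmer complexes [Ne2], the local constants of [MaRu], and the regulator constants of [DoDo]. We use none of these results, and prove both steps directly.

* In Section 1 we pass to a limit of Heegner points of growing conductor. If Mazur's conjecture failed, a non-constant map of curves would have arbitrarily large fibres.
* In Section 2 we use cohomology classes which vanish at one prime above $p$ and are unrestricted at the other. Their parity is read off from one alternating form over $\mathbf Q_p$. There are no local terms to compute, and no distinction between ordinary and supersingular primes or between odd $p$ and $p=2$.

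Besides modularity and textbook material, we quote only Kolyvagin's descent and the non-vanishing of quadratic twists (1.7 and 3.1). The earlier proofs need these as well.

Several ideas are borrowed. The general plan, and the passage from Theorem B to Theorem A, come from [Ne1]. The treatment of the genus subgroup in 1.2 and 1.3 follows Cornut [Co2]. Comparing Galois orbits with the degree of $\pi$ goes back to [NeSc], and the use of monodromy together with Hecke correspondences goes back to Edixhoven [Ed]. The Selmer group of Section 2 is that of [JSW], the form on it is a derived height as in [BeDa2] and [Ne2], and Lemma 2.6 is a very simple case of an argument in [Ho] and [MaRu]. What appears to be new is the proof of Proposition 1.6 and the short route through Section 2.

## 1. Heegner points

This section produces a layer of the anticyclotomic tower at which one component of the Selmer group is spanned by a rational point. From now on $p\nmid N$.

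**1.1** Fix an imaginary quadratic field $K$, of discriminant $D$, such that

$$\text{all primes dividing } 2Np \text{ split in } K. \tag{Heeg}$$

Then $D$ is square-free and prime to $2Np$. Choose an ideal $\mathcal N$ with $\mathcal O_K/\mathcal N\simeq\mathbf Z/N$. Put $M=N|D|$ and $\mathcal M=\sqrt D\,\mathcal N$, so that $\mathcal O_K/\mathcal M\simeq\mathbf Z/M$.

Let $H_n$ be the ring class field of the order $\mathcal O_n=\mathbf Z+p^n\mathcal O_K$, and let $H_\infty=\bigcup H_n$. The group $G(H_\infty/K)=\varprojlim\mathrm{Pic}(\mathcal O_n)$ has finite torsion subgroup $\Delta$. The fixed field of $\Delta$ is the anticyclotomic $\mathbf Z_p$-extension $K_\infty=\bigcup K_n$, where $[K_n:K]=p^n$. Complex conjugation acts on $\Gamma=G(K_\infty/K)$ by inversion.

A prime $\ell$ inert in $K$ splits completely in $H_\infty/K$. Hence $H_\infty$ embeds in a finite extension of $\mathbf Q_\ell$, and $E(H_\infty)_{\rm tors}$ is finite.

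Put $\mathcal N_n=\mathcal N\cap\mathcal O_n$ and $\mathcal M_n=\mathcal M\cap\mathcal O_n$. The theory of complex multiplication [Gro] gives points

$$x_n=(\mathbf C/\mathcal O_n,\ \mathcal N_n^{-1}/\mathcal O_n)\in Y_0(N)(H_n),\qquad z_n=(\mathbf C/\mathcal O_n,\ \mathcal M_n^{-1}/\mathcal O_n)\in Y_0(M)(H_n).$$

The class of an invertible $\mathcal O_n$-ideal $\mathfrak b$ acts on them by multiplying all the lattices by $\mathfrak b^{-1}$. We are interested in the traces

$$y_n=\sum_{\delta\in\Delta}\pi(x_n)^\delta\in E(H_n\cap K_\infty).$$

**1.2** Looking at imaginary parts shows that

$$\text{an element of }\mathcal O_n\text{ of norm less than }p^{2n}|D|/4\text{ lies in }\mathbf Z. \tag{1}$$

For a positive divisor $d$ of $D$, let $I_d\subset\mathcal O_K$ be the ideal of norm $d$, and let $\sigma_d\in G(H_\infty/K)$ be its Artin symbol. Since $I_d^2=(d)$, the $\sigma_d$ form a subgroup $\Delta_0\subset\Delta$. By (1), $\sigma_d\ne1$ for $d>1$, so the $\sigma_d$ are distinct.

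Consider the degeneracy maps

$$\beta_d:X_0(M)\to X_0(N),\qquad (A,C)\mapsto(A/C[d],\ C[dN]/C[d]).$$

They are defined over $\mathbf Q$, are induced by $\tau\mapsto d\tau$, and satisfy $\beta_d(z_n)=x_n^{\sigma_d}$. Put

$$\Pi=\sum_{d\mid D}\pi\circ\beta_d:X_0(M)\to E.$$

This map is non-constant. Indeed, if a non-zero invariant differential pulls back under $\pi$ to $f(q)\,dq/q$, it pulls back under $\Pi$ to $\sum_d d\,f(q^d)\,dq/q$, which has the same lowest term.

Fix representatives $\delta_1=1,\delta_2,\dots,\delta_r$ of $\Delta/\Delta_0$. Then

$$y_n=\sum_{i=1}^r\Pi(z_n^{\delta_i}). \tag{2}$$

**Lemma 1.3.** *Let $\delta\in\Delta$ and $e\ge1$. Suppose that for infinitely many $n$ there is an isogeny of degree $e$ from $\mathbf C/\mathcal O_n$ to its conjugate by $\delta$. Then $\delta\in\Delta_0$.*

*Proof.* Write $e=b^2d$ with $d$ square-free, and put $v=\mathrm{ord}_p(b)$ and $h=|\Delta|$. Take a large $n$ as in the statement, and let $\mathfrak b$ represent $\delta$ in $\mathrm{Pic}(\mathcal O_n)$. The isogeny $\mathbf C/\mathcal O_n\to\mathbf C/\mathfrak b^{-1}$ is multiplication by some $\lambda$. Then $\mathfrak a=\lambda\mathfrak b\subset\mathcal O_n$ is an invertible ideal of norm $e$ representing $\delta$.

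The ideal $\mathfrak a^h$ is principal of norm $e^h$, so by (1) it is generated by a rational integer. Therefore $\mathfrak a\mathcal O_K$ equals its complex conjugate. This forces $d\mid D$ and $\mathfrak a\mathcal O_K=bI_d$. We claim that

$$\mathfrak a\mathcal O_{n-v}=b\,(I_d\cap\mathcal O_{n-v}).$$

Away from $p$ all the orders are maximal, so there is nothing to check. At $p$, the ideal $\mathfrak a$ has a generator $\alpha=a+p^n\beta$ with $a\in\mathbf Z_p$ and $\beta\in\mathcal O_K\otimes\mathbf Z_p$, and $\alpha/p^v$ is a unit of $\mathcal O_K\otimes\mathbf Z_p$. Hence $p^v\mid a$. So $\alpha/p^v$ lies in $\mathcal O_{n-v}\otimes\mathbf Z_p$ and is a unit there, which proves the claim.

Thus $\delta=\sigma_d$ on $H_{n-v}$ for arbitrarily large $n$. ∎

**1.4** Let $k$ be a finitely generated extension of $\mathbf Q$, with absolute Galois group $G_k$. Let $A,A'$ be elliptic curves over $k$ with transcendental $j$-invariants. We need two classical facts.

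(a) The image of $G_k$ in $GL(T_pA)$ is open ([La], Ch. 6).

(b) If $V_pA\simeq V_pA'$ as $G_k$-modules, then $A$ and $A'$ are isogenous over $\bar k$ ([La], Ch. 16).

Fact (b) is an elementary case of the isogeny theorem, proved with the Tate curve and Kummer theory.

**Lemma 1.5.** *Let $A_1,\dots,A_r$ be elliptic curves over $k$ with transcendental $j$-invariants. Assume that $A_1$ is not isogenous over $\bar k$ to any $A_i$ with $i\ge2$. Let $U\subset G_k$ be the subgroup acting by scalars on each $T_pA_i$ with $i\ge2$. Then $U$ has open image in $PGL(T_pA_1)$.*

*Proof.* Let $\mathfrak g$ be the Lie algebra of the image of $G_k$ in $\prod_iPGL(T_pA_i)$. By (a), each projection $\mathrm{pr}_i$ maps $\mathfrak g$ onto the simple Lie algebra $\mathfrak s=\mathfrak{pgl}_2(\mathbf Q_p)$. Put $\mathfrak n_i=\ker(\mathrm{pr}_i)$. The ideal $\mathrm{pr}_1(\mathfrak n_i)$ is either $0$ or $\mathfrak s$.

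Suppose it is $0$ for some $i\ge2$. Then $\mathrm{pr}_1$ and $\mathrm{pr}_i$ differ by an automorphism of $\mathfrak s$, that is, by conjugation by an element of $GL_2(\mathbf Q_p)$. Over a finite extension of $k$ we get $V_pA_1\simeq V_pA_i\otimes\eta$ for a character $\eta$. Taking determinants gives $\eta^2=1$. After a further finite extension, this contradicts (b).

So $\mathrm{pr}_1(\mathfrak n_i)=\mathfrak s$ for all $i\ge2$. If two ideals of $\mathfrak g$ map onto $\mathfrak s$, so does their intersection, because it contains their bracket. Hence $\bigcap_{i\ge2}\mathfrak n_i$, which is the Lie algebra of the image of $U$, maps onto $\mathfrak s$. ∎

**Proposition 1.6** (Mazur's conjecture). *Some $y_n$ has infinite order.*

*Proof.* Suppose that every $y_n$ is torsion. Fix a non-principal ultrafilter on $\mathbf N$, and let $\Omega$ be the corresponding ultrapower of $\overline{\mathbf Q}$. It is an algebraically closed field. A sequence of $\overline{\mathbf Q}$-points of a variety defines an $\Omega$-point, compatibly with morphisms. This point lies on a given closed subvariety defined over $\overline{\mathbf Q}$ if and only if the set of indices whose terms lie on it belongs to the ultrafilter.

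For $1\le i\le r$ and $m\ge0$, let $w_{i,m}\in Y_0(M)(\Omega)$ be the point defined by the shifted sequence $(z_{n+m}^{\delta_i})_n$. Write $w_{i,0}=(A_i,C_i)$. These points have four properties.

(i) *Each $j(A_i)$ is transcendental.* The numbers $j(\mathcal O_n)^{\delta_i}$ are distinct as $n$ varies, so a non-zero polynomial vanishes at only finitely many of them.

(ii) *$A_1$ is not isogenous to $A_i$ for $i\ge2$.* Otherwise some modular polynomial $\Phi_e$ would vanish at $(j(A_1),j(A_i))$. It would then vanish at $(j(\mathcal O_n),j(\mathcal O_n)^{\delta_i})$ for infinitely many $n$, contrary to Lemma 1.3.

(iii) *There is a cyclic subgroup $B_{i,m}\subset A_i$ of order $p^m$ such that*

$$w_{i,m}=\big(A_i/B_{i,m},\ (C_i+B_{i,m})/B_{i,m}\big).$$

Indeed, multiplication by $p^m$ is a cyclic isogeny $\mathbf C/\mathcal O_n\to\mathbf C/\mathcal O_{n+m}$ of degree $p^m$ which respects the level structures. So $(z_n,z_{n+m})$ lies on the Hecke correspondence given by the image of $Y_0(Mp^m)$ in $Y_0(M)^2$. This is a closed curve defined over $\mathbf Q$. It therefore contains every $(z_n^{\delta_i},z_{n+m}^{\delta_i})$, and hence $(w_{i,0},w_{i,m})$.

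(iv) *For every $m$, the sum $\sum_i\Pi(w_{i,m})$ lies in $E(H_\infty)_{\rm tors}$.* This follows from (2), since that set is finite.

Choose a finitely generated field $k\subset\Omega$ over which the pairs $(A_i,C_i)$ and the points of $E(H_\infty)_{\rm tors}$ are defined. By (iii), all the $w_{i,m}$ are defined over $\bar k\subset\Omega$. By (i) and (ii), the group $U$ of Lemma 1.5 has image of finite index $\nu$ in $PGL(T_pA_1)$.

By (iii), $U$ fixes $w_{i,m}$ for all $i\ge2$. By (iv), it then fixes $\Pi(w_{1,m})$. So the $U$-orbit of $w_{1,m}$ lies in one fibre of $\Pi$.

On the other hand, $PGL(T_pA_1)$ acts transitively on the cyclic subgroups of $A_1$ of order $p^m$, and there are at least $p^m$ of them. Distinct such subgroups have non-isomorphic quotients, because $\mathrm{End}(A_1)=\mathbf Z$. The $U$-orbit of $w_{1,m}$ therefore has at least $p^m/\nu$ elements. Hence $p^m\le\nu\deg\Pi$ for every $m$, which is absurd. ∎

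**1.7** We quote Kolyvagin's descent for ring class characters in the following form ([Ne3], Theorem 3.2, extending [BeDa1]).

*Assume that $E$ does not have complex multiplication by a subfield of $H_m$. Let $\chi:G(H_m/K)\to\overline{\mathbf Q}_p^{\times}$ be a character. If $\pi(x_m)$ has non-zero $\chi$-component in $E(H_m)\otimes\overline{\mathbf Q}_p$, then the $\chi$-component of $X(E/H_m)\otimes_{\mathbf Q_p}\overline{\mathbf Q}_p$ has dimension one.*

The first assumption always holds here. A prime ramified in the CM field of $E$ would divide $N$, whereas $H_m/\mathbf Q$ is unramified outside $pD$.

Let $\varepsilon_n\in\mathbf Q[G(K_n/K)]$ be the sum of the idempotents of the characters of exact order $p^n$. The ring

$$F_n=\varepsilon_n\mathbf Q_p[G(K_n/K)]\simeq\mathbf Q_p(\mu_{p^n})$$

is a field.

**Corollary 1.8.** *For some $n\ge0$, the space $\varepsilon_nX(E/K_n)$ is a line over $F_n$, spanned by a point of $E(K_n)$ of infinite order.*

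*Proof.* Take $m$ such that $y_m$ has infinite order. Choose a character $\chi$ of $G(H_m\cap K_\infty/K)$ for which $y_m$ has non-zero $\chi$-component. This component is $|\Delta|$ times that of $\pi(x_m)$, so 1.7 applies.

Let $p^n$ be the order of $\chi$. Then $K_n\subset H_m$ and $X(E/K_n)=X(E/H_m)^{G(H_m/K_n)}$, so $\varepsilon_nX(E/K_n)$ is a line over $F_n$. It contains the non-zero element $\varepsilon_n\mathrm{Tr}_{H_m/K_n}\pi(x_m)$ of $E(K_n)\otimes\mathbf Q$. ∎

## 2. Iwasawa theory

This section carries the information of Corollary 1.8 down to $K$. Put $T=T_pE$ and $V=V_pE$. Unless another field is named, dimensions are taken over $\mathbf Q_p$.

**2.1** Let $S$ be the set of primes of $K$ dividing $Np$, and let $G$ be the Galois group of the maximal extension of $K$ unramified outside $S$. By (Heeg) we can write $S=\Sigma\sqcup\bar\Sigma$, where complex conjugation $c$ exchanges the two parts. Let $\mathfrak p\in\Sigma$ and $\bar{\mathfrak p}\in\bar\Sigma$ be the primes above $p$.

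For $\Theta\subset S$ and a topological $G$-module $W$, let $H^i_\Theta(W)$ be the cohomology of

$$\mathrm{Cone}\Big(C^\bullet(G,W)\to\bigoplus_{v\in\Theta}C^\bullet(K_v,W)\Big)[-1],$$

formed with continuous cochains. Thus $H^i_S$ is cohomology with compact support. We have $H^0_\Sigma(W)=0$, and there is an exact sequence

$$\bigoplus_{v\in\Sigma}H^0(K_v,W)\to H^1_\Sigma(W)\to H^1(G,W)\to\bigoplus_{v\in\Sigma}H^1(K_v,W).$$

A pairing $W\times W'\to W''$ induces the usual relative cup product

$$H^i_\Sigma(W)\times H^j_{\bar\Sigma}(W')\to H^{i+j}_S(W''),$$

and likewise with $\Sigma$ and $\bar\Sigma$ exchanged. On cochains, with $v\in\Sigma$ and $w\in\bar\Sigma$, it is

$$(a,(a_v))\cup(b,(b_w))=\big(a\cup b,\ (a_v\cup b),\ ((-1)^ia\cup b_w)\big).$$

It satisfies the Leibniz rule and is graded commutative on cohomology.

The sum of the local invariants identifies $H^3_S(\mathbf Q_p(1))$ with $\mathbf Q_p$. For a finite-dimensional $\mathbf Q_p$-representation $W$, the pairing

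$$H^2_\Sigma(W)\times H^1_{\bar\Sigma}(W^*(1))\to\mathbf Q_p \tag{3}$$

is perfect. With $(S,\emptyset)$ in place of $(\Sigma,\bar\Sigma)$, and in any pair of degrees adding up to 3, this is global duality ([Mi], II.3, after passage to the limit). Statement (3) follows by local duality and the five lemma.

**2.2** Put $W_n=V\otimes F_n$, with $G$ acting on both factors; thus $W_0=V$. By Shapiro's lemma, the global and local cohomology of $W_n$ is the $\varepsilon_n$-part of the corresponding cohomology of $V$ over $K_n$. The idempotent $\varepsilon_n$ is self-adjoint for the local duality pairings.

Let $L$ be a finite extension of $\mathbf Q_q$. Then $H^0(L,V)=0$, since $E(L)_{\rm tors}$ is finite. If $q\ne p$, local duality and the Euler characteristic formula give $H^1(L,V)=0$. If $q=p$, the Kummer subspace $H^1_f(L,V)$ is its own orthogonal complement, and the logarithm of $E$ identifies it with $L$. This has the following consequences.

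(a) $H^1_\Sigma(W_n)$ consists of the $x\in H^1(G,W_n)$ with $x_{\mathfrak p}=0$.

(b) $\varepsilon_nX(E/K_n)$ consists of the $x\in H^1(G,W_n)$ with $x_v\in H^1_f(K_v,W_n)$ for $v=\mathfrak p,\bar{\mathfrak p}$.

(c) For $v\mid p$, the subspace $H^1_f(K_v,W_n)\simeq\varepsilon_n(K_n\otimes_KK_v)$ is its own orthogonal complement. It is a line over $F_n$, by the normal basis theorem.

(d) The image of $H^1(G,W_n)$ in $H^1(K_{\mathfrak p},W_n)\oplus H^1(K_{\bar{\mathfrak p}},W_n)$ is its own orthogonal complement, by the Poitou–Tate sequence ([Mi], I.4.10).

**Lemma 2.3.** *For $n$ as in Corollary 1.8, $H^1_\Sigma(W_n)=0$.*

*Proof.* A point of infinite order has non-zero logarithm. So for both $v\mid p$ the localization

$$\varepsilon_nX(E/K_n)\to H^1_f(K_v,W_n)$$

is a non-zero map of $F_n$-lines, hence an isomorphism.

Let $x\in H^1(G,W_n)$ satisfy $x_{\mathfrak p}=0$. By (d), $x_{\bar{\mathfrak p}}$ is orthogonal to the image of $\varepsilon_nX(E/K_n)$, which is $H^1_f(K_{\bar{\mathfrak p}},W_n)$. By (c) and (b), $x$ lies in $\varepsilon_nX(E/K_n)$. Localization at $\mathfrak p$ is injective on this space, so $x=0$. ∎

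Write $\Lambda=\mathbf Z_p[[\Gamma]]=\mathbf Z_p[[t]]$, where $1+t$ is a topological generator of $\Gamma$. The ring $R=\Lambda[1/p]$ is a principal ideal domain whose non-zero ideals have finite codimension. Let $\psi:G\to\Gamma\subset\Lambda^\times$ be the tautological character, and put

$$Q_m=V\otimes(R/t^m)(\psi),\qquad Q'_m=V\otimes(R/t^m)(\psi^{-1}).$$

**Lemma 2.4.** *The dimension of $H^1_\Sigma(Q_m)$ is bounded independently of $m$.*

*Proof.* Put $\mathbf T=T\otimes\Lambda(\psi)$ and $\mathbf H^i=H^i_\Sigma(\mathbf T)[1/p]$. The $R$-modules $\mathbf H^i$ are finitely generated, by Nakayama's lemma and the finiteness of cohomology with finite coefficients. Multiplication on $\mathbf T$ by a distinguished polynomial $g$ gives an exact sequence

$$0\to\mathbf H^1/g\mathbf H^1\to H^1_\Sigma\big(V\otimes(R/g)(\psi)\big)\to\mathbf H^2[g]\to0 .$$

First let $g$ be the minimal polynomial of $\zeta_{p^n}-1$, with $n$ as in Lemma 2.3. The middle term is $H^1_\Sigma(W_n)=0$, so $\mathbf H^1$ is a torsion module. Taking $g=t^m$ now gives

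$$\dim H^1_\Sigma(Q_m)\le\dim\mathbf H^1+\dim(\mathbf H^2)_{\rm tors}<\infty .$$

∎

**Lemma 2.5.** *The dimension of $H^1_\Sigma(V)$ is even.*

*Proof.* Since $H^0_\Sigma$ vanishes, $H^1_\Sigma$ is left exact. Hence $\dim H^1_\Sigma(Q_m)$ is non-decreasing in $m$, and by Lemma 2.4 it is eventually constant. Fix $m\ge1$ in the constant range and put $Y=H^1_\Sigma(Q_m)$. Left exactness also gives

$$\ker(t:Y\to Y)\simeq H^1_\Sigma(V).$$

In the sequence

$$0\to Q_m\xrightarrow{\ t^m\ }Q_{2m}\to Q_m\to0,$$

the first map induces an isomorphism on $H^1_\Sigma$. So the connecting map $\partial:Y\to H^2_\Sigma(Q_m)$ is injective. We also write $\partial$ for the analogous map on $H^1_{\bar\Sigma}(Q'_m)$.

The Weil pairing and multiplication in $R$ pair $Q_m$ with $Q'_m$, in either order, into $(R/t^m)(1)$. Cup products of total degree 3 thus take values in $H^3_S((R/t^m)(1))=R/t^m$. For $x\in Y$ and $y'\in H^1_{\bar\Sigma}(Q'_m)$ we have

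$$\partial x\cup y'=x\cup\partial y'. \tag{4}$$

To see this, lift representing cocycles to cochains $\tilde x,\tilde y'$ with values in $Q_{2m},Q'_{2m}$. By the Leibniz rule, the coboundary of $\tilde x\cup\tilde y'$ represents the image of $\partial x\cup y'-x\cup\partial y'$ under $t^m:R/t^m\to R/t^{2m}$. This map is injective, which proves (4).

Since $c$ inverts $\Gamma$, the map $c\otimes1$ induces mutually inverse $R$-linear isomorphisms between $H^i_\Sigma(Q_m)$ and $H^i_{\bar\Sigma}(Q'_m)$, again denoted by $c$. They commute with $\partial$ and with cup products. Moreover $c$ acts trivially on $H^3_S((R/t^m)(1))$, because it only permutes the local invariants. Hence, for $x,y\in Y$,

$$\partial x\cup cy=x\cup c\,\partial y=cx\cup\partial y=-\,\partial y\cup cx .$$

The first equality is (4), and the second comes from applying $c$. In the third, graded commutativity contributes $(-1)^{1\cdot2}=1$ and the Weil pairing contributes $-1$.

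Let $B(x,y)$ be the coefficient of $t^{m-1}$ in $\partial x\cup cy$. Then $B$ is an alternating form on $Y$, and $B(tx,y)=B(x,ty)$. Taking the coefficient of $t^{m-1}$ identifies $Q'_m$ with $Q_m^*(1)$. So (3) and the injectivity of $\partial$ show that $B$ is non-degenerate, and $\dim Y$ is even.

The form $(x,y)\mapsto B(tx,y)$ is also alternating, and its radical is $\ker(t)$. Therefore $\ker(t)$ has even codimension in $Y$, and so has even dimension. ∎

**Lemma 2.6.** $s_p(E/K)\equiv1+\dim H^1_\Sigma(V)\pmod2$.

*Proof.* The space $P=H^1(\mathbf Q_p,V)$ is a plane with a non-degenerate symmetric form, and $L_f=H^1_f(\mathbf Q_p,V)$ is an isotropic line in it. So $P$ has exactly two isotropic lines.

Identify $K_{\mathfrak p}$ and $K_{\bar{\mathfrak p}}$ with $\mathbf Q_p$. By 2.2(d), the image of $H^1(G,V)\to P\oplus P$ is a totally isotropic plane. It is stable under $c$, which exchanges the two summands. It is therefore equal to

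$$\{(u,u):u\in L^+\}\oplus\{(u,-u):u\in L^-\}$$

for totally isotropic subspaces $L^\pm\subset P$. Their dimensions add up to 2, so both are lines.

Let $a$ be the dimension of the kernel of $H^1(G,V)\to P\oplus P$. By 2.2(a) and 2.2(b),

$$\dim H^1_\Sigma(V)=a+\dim(L^+\cap L^-),$$

$$s_p(E/K)=a+\dim(L^+\cap L_f)+\dim(L^-\cap L_f).$$

If $L^+=L^-$, the first number is $a+1$ and the second is $a$ or $a+2$. If $L^+\ne L^-$, exactly one of the two lines is $L_f$, so the first number is $a$ and the second is $a+1$. ∎

## 3. Main results

Let $E_D$ denote the quadratic twist of $E$ by $K$, and let $w$ denote the sign of the functional equation.

**Theorem B.** *If $p\nmid N$ and $K$ satisfies (Heeg), then $s_p(E/K)$ and $r_{an}(E/K)$ are both odd.*

*Proof.* Lemmas 2.5 and 2.6 show that $s_p(E/K)$ is odd. If $\chi_D$ is the quadratic character of $K$, then $w(E_D)=\chi_D(-N)\,w(E)=-w(E)$. Hence $L(E/K,s)=L(E,s)L(E_D,s)$ vanishes to odd order at $s=1$. ∎

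**3.1** To separate $E$ from its twist we use two standard theorems.

(a) If $w(E)=-1$, then for any finite set of primes there is an imaginary quadratic field, of discriminant $D$, in which they all split and for which $L(E_D,1)\ne0$ ([Wa]; see also [BFH]).

(b) If $E'$ is an elliptic curve over $\mathbf Q$ with $L(E',1)\neq0$, then $E'(\mathbf Q)$ and the Tate–Šafarevič group of $E'$ are finite ([Ko], with [GZ] and [BFH]). In particular $s_p(E'/\mathbf Q)=0$.

**Theorem A.** *If $E$ has good reduction at $p$, then $r_{an}(E/\mathbf Q)\equiv s_p(E/\mathbf Q)\pmod 2$.*

*Proof.* Let $K$ satisfy (Heeg). Decomposing $X(E/K)$ under $c$ and applying Theorem B, we find that

$$s_p(E/\mathbf Q)+s_p(E_D/\mathbf Q)=s_p(E/K)\ \text{ is odd.} \tag{5}$$

(I) Suppose $r_{an}(E/\mathbf Q)$ is odd. By 3.1(a) we may choose $K$ satisfying (Heeg) with $L(E_D,1)\ne0$. Then $s_p(E_D/\mathbf Q)=0$ by 3.1(b), and $s_p(E/\mathbf Q)$ is odd by (5).

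(II) Suppose $r_{an}(E/\mathbf Q)$ is even, and take any $K$ satisfying (Heeg). The curve $E_D$ has odd analytic rank, and it has good reduction at $p$ because $p$ splits in $K$. By (I) applied to $E_D$, the number $s_p(E_D/\mathbf Q)$ is odd. Then $s_p(E/\mathbf Q)$ is even by (5). ∎
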